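\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egz}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Inner functions and similarity to contractions]
{Inner functions of polynomially bounded operators and similarity to contractions}
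\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an absolutely continuous polynomially bounded operator and let $\theta$ be an inner function. M.~Gamal' showed that $\theta(T)=0$ forces $T$ to be similar to a contraction when $\theta$ is a finite product of interpolating Blaschke products, and asked whether other inner functions have this property. We prove that none does, even if only cyclic operators are considered. We also find all $\theta$ for which similarity to a contraction always passes from $\theta(T)$ to $T$. This is Douglas's problem for the $H^\infty$ calculus, with no spectral separation. The condition is that $(1-|\theta(z)|^2)/(1-|z|^2)$ be comparable to the modulus of a holomorphic function.
\end{abstract}

\maketitle

\section{Introduction}
We call an operator $T$ on a complex Hilbert space $\HH$ \emph{polynomially bounded} when
$$
M(T)=\sup\{\|p(T)\| : p\in\C[z],\ \|p\|_\infty\le1\}
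$$
is finite, $\|\cdot\|_\infty$ being the supremum norm on the unit disc $\D$. We call it \emph{similar to a contraction} when
$$
\Sim(T)=\inf\{\|L\|\,\|L^{-1}\| : \|LTL^{-1}\|\le1\}
$$
is finite. One has $M(T)\le\Sim(T)$ by von Neumann's inequality. Halmos asked whether $M(T)<\infty$ implies $\Sim(T)<\infty$, and Pisier \cite{pisier} found a counterexample among the operators
\begin{equation}\label{eq:rx}
R(X;A,V)=\begin{bmatrix}A&X\\0&V\end{bmatrix}.
\end{equation}
Two problems ask which information about $\theta(T)$, for an inner function $\theta$, restores the implication. In order that $\theta(T)$ be defined, we assume that $T$ is absolutely continuous (Definition \ref{dfn:ac}).

The first problem is due to Gamal' \cite[Section 1]{g1}. She considered the following property of $\theta$:
\begin{equation}\label{eq:G}
\theta(T)=0\ \Longrightarrow\ \Sim(T)<\infty,
\end{equation}
for every absolutely continuous polynomially bounded $T$. She proved it for the \emph{Carleson--Newman products}, that is, the finite products of interpolating Blaschke products, and asked whether it holds for any other inner function. She also showed that it fails for certain Blaschke products \cite{g2} and for the functions $\exp(a\frac{z+1}{z-1})$, $a>0$ \cite{g3}.

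The second problem goes back to R.G.~Douglas and concerns the stronger implication
\begin{equation}\label{eq:D}
\Sim(\theta(T))<\infty\ \Longrightarrow\ \Sim(T)<\infty .
\end{equation}
Mascioni \cite{mascioni} established it for finite Blaschke products. After partial results, among them that of Stessin \cite{stessin}, Badea \cite{b2} recently proved it for every nonconstant inner $\theta$ and every operator whose spectrum avoids the singularities of $\theta$. He also relaxed this separation to resolvent conditions linking $T$ and $\theta$, and gave an example showing that a bounded $H^\infty$ calculus cannot replace it in general. It remains to decide for which $\theta$ the calculus alone is enough.

We solve both problems. Theorem \ref{thm:G} says that (\ref{eq:G}) characterizes the Carleson--Newman products. Every other inner function is the minimal function of a cyclic operator which has $M(T)\le1+\eps$ and is not similar to a contraction. Theorem \ref{thm:D} says that (\ref{eq:D}) holds for all absolutely continuous polynomially bounded $T$ if and only if
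\begin{equation}\label{eq:comp}
\frac{1-|\theta(z)|^2}{1-|z|^2}\asymp|G(z)|\qquad(z\in\D)
\end{equation}
for some holomorphic function $G$. Here $\asymp$ means that the ratio of the two sides lies between two positive constants. Some infinite Blaschke products satisfy (\ref{eq:comp}), and some interpolating ones do not. The intermediate hypothesis that $\theta(T)$ has spectral radius less than one is treated in Theorem \ref{thm:R}.

Our constructions have points in common with Badea's study \cite{b1} of the commutator equation. There the operator (\ref{eq:rx}) is treated as a perturbation of $A\oplus V$. One part of the perturbation satisfies a zero-product identity. The other satisfies a quadratic estimate and is absorbed into a Hilbertian norm defined by an infimum, a device which goes back to Holbrook \cite{holbrook}. Here two similar mechanisms work in the opposite direction, to produce counterexamples. An infimum norm turns the smallness of $\theta$ on a sequence of matrices into the exact equation $\theta(T)=0$. The zero-product identity $X\theta'(V)=0$ gives perturbations of $A\oplus V$ which are not detected by $\theta$.

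Section 2 collects the known results that we need. Section 3 builds a version of Pisier's example with prescribed spectrum. The two problems are solved in Sections 4 and 5.

\section{Functional calculus and Carleson--Newman products}
\begin{dfn}\label{dfn:ac}
A polynomially bounded operator $T$ is \emph{absolutely continuous} (a.c.) if its polynomial calculus extends to a homomorphism on $H^\infty$ such that $f_n(T)\to f(T)$ in the weak operator topology whenever $f_n\to f$ boundedly and pointwise in $\D$.
\end{dfn}

Matrices with spectrum in $\D$ and unilateral shifts are a.c. The class is stable under restrictions to invariant subspaces, quotients by them, and direct sums with bounded constants $M$. If $F=[f_{ij}]$ is a square matrix over $H^\infty$, we write $F(T)=[f_{ij}(T)]$. Approximation by Fej\'er means and the matrix von Neumann inequality give
\begin{equation}\label{eq:vn}
\|f(T)\|\le M(T)\|f\|_\infty,\qquad \|F(T)\|\le\Sim(T)\|F\|_\infty .
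\end{equation}
Conversely, Paulsen's theorem \cite{paulsen} states that $T$ is similar to a contraction if $\|F(T)\|\le C\|F\|_\infty$ for all polynomial matrices $F$ of all sizes.

\begin{lem}[Bourgain]\label{lem:sq}
There is an absolute constant $K$ with the following property. If $T$ is a.c.\ polynomially bounded, $f_j\in H^\infty$ and $\sum_j|f_j|^2\le1$ in $\D$, then for $x\in\HH$ both $\sum_j\|f_j(T)x\|^2$ and $\sum_j\|f_j(T)^*x\|^2$ are at most $K^2M(T)^2\|x\|^2$.
\end{lem}
\begin{proof}
By \cite{bourgain}, every bounded linear map $u$ from the disc algebra into a Hilbert space is $2$-summing:
$$\sum_j\|uf_j\|^2\le K^2\|u\|^2\sup_{\D}\sum_j|f_j|^2$$
for finite families. Apply this to $f\mapsto f(T)x$, and to $f\mapsto f(T)^*x$ regarded as a linear map into the conjugate space, with the functions $f_j(rz)$. Then let $r\to1$ and use the weak lower semicontinuity of the norm.
\end{proof}

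For $a\in\D$ put
$$
\ph_a(z)=\frac{a-z}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.
$$
Thus $\ph_a$ is an involution of $\D$ and $1-|\ph_a(z)|^2=(1-|z|^2)|k_a(z)|^2$. In particular,
\begin{equation}\label{eq:mob}
\frac{1-|z|}{1+|z|}\le\frac{1-|\ph_a(z)|^2}{1-|a|^2}\le\frac{1+|z|}{1-|z|}.
\end{equation}
The \emph{Carleson constant} of a sequence $\Lambda$ in $\D$, with repetitions allowed, is
$$
\kappa(\Lambda)=\sup_{a\in\D}\sum_{\ld\in\Lambda}(1-|\ph_a(\ld)|^2).
$$
A Blaschke product with zero sequence $\Lambda$ is a Carleson--Newman product if and only if $\kappa(\Lambda)<\infty$ \cite{ms}. The next characterization is also known (cf.\ \cite{gm}). Unless otherwise stated, convergence of holomorphic functions is locally uniform in $\D$.

\begin{lem}\label{lem:cn}
A nonconstant inner function $\theta$ is a Carleson--Newman product if and only if no sequence $\theta\circ\ph_{a_n}$ converges to $0$.
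\end{lem}
\begin{proof}
Suppose that $\theta$ has a nonconstant singular factor $\sigma$. Then $\sigma(a_n)\to0$ for some $a_n\in\D$. Harnack's inequality for $-\log|\sigma\circ\ph_{a_n}|$ gives $\theta\circ\ph_{a_n}\to0$.

Now let $\theta$ be a Blaschke product with zeros $\Lambda$, and put $s(a)=\sum_\ld(1-|\ph_a(\ld)|^2)$. The Blaschke product $\theta\circ\ph_a$ has zeros $\ph_a(\ld)$. From $t\le e^{t-1}$ and (\ref{eq:mob}) we get
$$
|\theta\circ\ph_a(z)|^2\le\exp\Big(-\frac{1-|z|}{1+|z|}\,s(a)\Big).
$$
On the other hand, by Jensen's formula the mean of $\log|\theta\circ\ph_a|$ over $|z|=1/2$ is
$$
\sum_\ld\log\max\{1/2,|\ph_a(\ld)|\}\ge-s(a).
$$
Hence $\theta\circ\ph_{a_n}\to0$ if and only if $s(a_n)\to\infty$.
\end{proof}

\section{CAR-valued perturbations with prescribed spectrum}
We call a set $\Lambda\subset\D$ \emph{separated} if $|\ph_\ld(\mu)|\ge1/2$ for all distinct $\ld,\mu\in\Lambda$. The following theorem is modelled on the CAR-valued Foguel--Hankel operators of \cite{pisier,dp,b1}. The anticommuting matrices are attached here to the points of $\Lambda$ instead of to Taylor coefficients.

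\begin{thm}[prescribed spectrum]\label{thm:car}
Let $\Lambda$ be a nonempty finite separated set and let $\eps>0$. There is a matrix $R_\Lambda$ of the form {\rm(\ref{eq:rx})}, with spectrum $\Lambda$, such that:
\begin{itemize}
\item[(a)] $M(R_\Lambda)\le1+\eps$;
\item[(b)] $\|F(R_\Lambda)\|\ge\eps\sqrt{\kappa(\Lambda)}/160$ for some matrix $F$ over $H^\infty$ with $\|F\|_\infty\le1$;
\item[(c)] $\|f(R_\Lambda)\|\le\|f\|_\infty$ whenever $f\in H^\infty$ and $f'$ vanishes on $\Lambda$.
\end{itemize}
\end{thm}
\begin{proof}
Write $\Lambda=\{\ld_1,\dots,\ld_m\}$ with $|\ld_1|\le\dots\le|\ld_m|$. Put $d_j=1-|\ld_j|^2$ and $\kappa=\kappa(\Lambda)$. On $E=(\C^2)^{\otimes m}$ consider the real symmetric matrices
$$
C_j=\begin{bmatrix}1&0\\0&-1\end{bmatrix}^{\otimes(j-1)}\otimes\begin{bmatrix}0&1\\1&0\end{bmatrix}\otimes I_2^{\otimes(m-j)}.
$$
They satisfy $C_iC_j+C_jC_i=2\delta_{ij}I$. For $C=\sum c_jC_j$ we therefore have $C^*C+CC^*=2\sum|c_j|^2I$, so that
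\begin{equation}\label{eq:car}
\Big\|\sum_j c_jC_j\Big\|^2\le2\sum_j|c_j|^2 .
\end{equation}
For $f$ holomorphic in $\D$ define an operator on $H^2(E)$ by
$$
(X_fx)(z)=\sum_{j=1}^m d_j^2f'(\ld_j)\frac{C_jx(\ld_j)}{1-\ld_jz}.
$$
Then
\begin{equation}\label{eq:form}
\langle X_fx,y\rangle=\sum_{j=1}^m d_j^2f'(\ld_j)\langle C_jx(\ld_j),y(\bar\ld_j)\rangle .
\end{equation}
Let $\KK$ be the span of the functions $e/(1-\ld_jz)$, $e\in E$, and let $\HH$ be the orthogonal complement of the functions vanishing on $\Lambda$. Both spaces are finite dimensional and $X_f=P_\KK X_fP_\HH$, so we may also regard $X_f$ as an operator from $\HH$ to $\KK$.

Let $S$ be the shift on $H^2(E)$. The contractions $A=S^*|\KK$ and $V=P_\HH S|\HH$ have spectrum $\Lambda$. Write $X$ for $X_f$ when $f(z)=z$. Then $AX=XV$ and $Xf'(V)=X_f$. Set
$$R_\Lambda=R(\delta X;A,V),\qquad \delta=\eps/40.$$
Computing powers and passing to the limit, we find
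\begin{equation}\label{eq:fR}
f(R_\Lambda)=\begin{bmatrix}f(A)&\delta X_f\\0&f(V)\end{bmatrix}\qquad(f\in H^\infty).
\end{equation}
If $f'$ vanishes on $\Lambda$, then $Xf'(V)=0$. This proves (c).

\step{The scalar estimate}
For (a) it suffices to show that $\|X_f\|\le40\|f\|_\infty$. Let $x,y\in H^2(E)$ be unit vectors. The functions $b_j(z)=\langle C_jx(z),y(\bar z)\rangle$ belong to $H^1$, and we may assume that they are not all zero. By (\ref{eq:car}),
$$
\beta(z):=\Big(\sum_j|b_j(z)|^2\Big)^{1/2}\le\sqrt2\,\|x(z)\|\,\|y(\bar z)\| .
$$
Let $h$ be outer with $|h|^2=\beta$ on the circle, and put $g_j=b_j/h\in H^2$. Then
$$
\sum_jd_j|g_j(\ld_j)|^2\le\sum_j\|g_j\|_2^2=\|h\|_2^2\le\sqrt2 .
$$
By separation, the open discs with centres $\ld_j$ and radii $(1-|\ld_j|)/4$ are disjoint. On the $j$th disc we have $1-|\ld_j|\le\frac43(1-|z|^2)$. If $\nu$ is normalized area measure on $\D$, the submean inequality gives
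$$
\sum_jd_j^3|(f'h)(\ld_j)|^2\le171\int_\D|f'h|^2(1-|z|^2)\,d\nu\le684\,\|f\|_\infty^2\|h\|_2^2 .
$$
The last step uses $f'h=(fh)'-fh'$ and the inequality $\int|u'|^2(1-|z|^2)\,d\nu\le\|u\|_2^2$. Now (\ref{eq:form}) and the Cauchy--Schwarz inequality yield
$$|\langle X_fx,y\rangle|\le\sqrt{684}\,\|f\|_\infty\|h\|_2^2\le40\|f\|_\infty.$$

\step{The matrix estimate}
We use the exponential factors of P.~Jones's interpolation formula \cite{jones}, in the form given to them by Vinogradov. Put
$$
w_j(z)=\sum_{i\ge j}d_i\frac{1+\bar\ld_iz}{1-\bar\ld_iz},\qquad
f_j(z)=\frac{d_j(z-\ld_j)}{(1-\bar\ld_jz)^2}\exp\frac{w_j(\ld_j)-w_j(z)}{2\kappa}.
$$
Then $f_j'(\ld_j)=1/d_j$ and
$$\re w_j(z)=\sum_{i\ge j}\frac{d_i(1-|\ld_iz|^2)}{|1-\bar\ld_iz|^2}.$$
For $i\ge j$ we have $1-|\ld_i\ld_j|^2\le2d_j$, so $\re w_j(\ld_j)\le2\kappa$. Also $\re w_j(z)\ge\sum_{i\ge j}t_i$, where $t_i=d_i^2/|1-\bar\ld_iz|^2$. Hence
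$$
\sum_j|f_j(z)|^2\le e^2\sum_jt_j\exp\Big(-\frac1\kappa\sum_{i\ge j}t_i\Big)\le e^2\int_0^\infty e^{-s/\kappa}\,ds=e^2\kappa .
$$
Fix $a\in\D$. Choose unimodular numbers $\eta_j$ with $\eta_jk_a(\ld_j)^2>0$, and set $F=\sum_j\eta_jf_jC_j$. By (\ref{eq:car}) we have $\|F\|_\infty\le e\sqrt{2\kappa}$.

Let $(e_l)$ be the standard basis of $E$. The unit vector $\omega=2^{-m/2}\sum_le_l\otimes e_l$ satisfies
$$\langle(C_j\otimes C_i)\omega,\omega\rangle=2^{-m}\operatorname{tr}(C_jC_i)=\delta_{ij}.$$
By (\ref{eq:fR}), the upper right corner of $F(R_\Lambda)$ is $\delta\sum_j\eta_jC_j\otimes X_{f_j}$. We test it on the unit vectors $k_a\omega$ and $k_{\bar a}\omega$ of $E\otimes H^2(E)$. Formula (\ref{eq:form}) gives
$$
\|F(R_\Lambda)\|\ge\delta\sum_j\eta_jd_jk_a(\ld_j)^2=\delta\sum_j(1-|\ph_a(\ld_j)|^2).
$$
For suitable $a$ the right side is as close to $\delta\kappa$ as we wish. Since $e\sqrt2<4$, normalizing $F$ proves (b).
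\end{proof}

\begin{cor}\label{cor:N}
Let $\eps>0$. For each $j\ge1$ there are a cyclic matrix $N_j$ with spectrum in $\D$ and a matrix $P_j$ over $H^\infty$ such that
$$M(N_j)\le1+\eps,\qquad\|P_j\|_\infty\le1,\qquad\|P_j(N_j)\|\ge j.$$
\end{cor}
\begin{proof}
The pseudohyperbolic discs of radius $1/2$ around the points of a maximal separated set cover $\D$. The integral of $(1-|z|)^{-1}$ over the disc around $\ld$ is $O(1-|\ld|)$, while its integral over $\D$ is infinite. So such a set violates the Blaschke condition, and it has finite subsets $\Lambda$ with $\kappa(\Lambda)$ arbitrarily large. Apply Theorem \ref{thm:car} to them with $\eps/2$.

By Cauchy's formula, $M(N)$ and, for fixed $F$, $\|F(N)\|$ depend continuously on a matrix $N$ with spectrum in $\D$. We may therefore perturb $R_\Lambda$ to a matrix with distinct eigenvalues, which is cyclic.
\end{proof}

Cyclic perturbations of Pisier's matrices were first used by Gamal' \cite{g2}.

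\section{Operators annihilated by an inner function}
Given an a.c.\ polynomially bounded operator $T$, let $\EE$ be the Banach space of sequences $F=(F_n)_{n\ge1}$, where $F_n$ is an $n\times n$ matrix over $H^\infty$ and $\|F\|=\sup_n\|F_n\|_\infty<\infty$. Let $\GG$ consist of those $F\in\EE$ for which
$$\|F\|_\GG=\|F\|+\sup_n\|F_n(T)\|<\infty.$$
This is also a Banach space, and both spaces are modules over $H^\infty$. By Paulsen's theorem, $T$ is similar to a contraction if $\GG=\EE$.

\begin{lem}\label{lem:mod}
If $B$ is a Carleson--Newman product, then $\EE=\GG+B\EE$.
\end{lem}
\begin{proof}
Since $\GG$ is a module, the functions $B$ with this property are closed under multiplication. So we may assume that the zeros $\ld_j$ of $B$ form an interpolating sequence. By P.~Beurling's theorem \cite[Chapter VII]{garnett}, there are $\phi_j\in H^\infty$ with $\phi_j(\ld_i)=\delta_{ij}$ and $\sum_j|\phi_j|\le C$.

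For $F\in\EE$ put $G_n=\sum_jF_n(\ld_j)\phi_j^2$. Then $G\in\EE$ and $F-G\in B\EE$. For $x,y\in\C^n\otimes\HH$ we have
$$
\langle G_n(T)x,y\rangle=\sum_j\big\langle(F_n(\ld_j)\otimes\phi_j(T))x,(I\otimes\phi_j(T)^*)y\big\rangle .
$$
Lemma \ref{lem:sq} gives $\|G_n(T)\|\le K^2M(T)^2C^2\|F\|$, so $G\in\GG$.
\end{proof}

We can now answer the question of Gamal'. The implication (a)$\Rightarrow$(b) below is hers \cite[Theorem 3.2]{g1}.

\begin{thm}[annihilating functions]\label{thm:G}
Let $\theta$ be a nonconstant inner function and let $\eps>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\theta$ is a Carleson--Newman product.
\item[(b)] Every a.c.\ polynomially bounded operator $T$ with $\theta(T)=0$ is similar to a contraction.
\item[(c)] Every cyclic a.c.\ operator $T$ with $M(T)\le1+\eps$ and $\{g\in H^\infty:g(T)=0\}=\theta H^\infty$ is similar to a contraction.
\end{itemize}
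\end{thm}
\begin{proof}
If $\theta(T)=0$, then $\theta\EE\subset\GG$. So (a)$\Rightarrow$(b) follows from Lemma \ref{lem:mod}. The implication (b)$\Rightarrow$(c) is trivial. Assuming that (a) fails, we construct an operator which contradicts (c).

By Lemma \ref{lem:cn} there are $a_n\in\D$ with $\theta\circ\ph_{a_n}\to0$. Since $\theta\ne0$, we have $|a_n|\to1$. The formula $U_af=k_a\cdot(f\circ\ph_a)$ defines a unitary operator on $H^2$ with $U_a^2=I$. For bounded $f$ we have $U_{a_n}f\to0$ pointwise. It follows that $U_{a_n}\to0$ in the weak operator topology.

Below, operators act on columns entrywise, and the norm of a column is the $\ell^2$ norm of the norms of its entries.

\step{The intertwining operators}
Take $N_j$ and $P_j$ from Corollary \ref{cor:N}, and let $\HH_j$ be the space of $N_j$. Choose a unit column $x_j$ over $\HH_j$ with $\|P_j(N_j)x_j\|\ge j$. If $\xi_j$ is a cyclic vector for $N_j$, then $x_j=q_j(N_j)\xi_j$ for some column $q_j$ of polynomials. We rescale $\xi_j$ and $q_j$ so that $\|q_j\|_2=1$.

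For points $b_j=a_{n_j}$ to be chosen, define
$$
A_j=\ph_{b_j}(N_j),\qquad f_j=U_{b_j}q_j,\qquad F_j=P_j\circ\ph_{b_j},
$$
$$
Z_j:H^2\to\HH_j,\qquad Z_jf=(U_{b_j}f)(N_j)\xi_j .
$$
Then $M(A_j)\le1+\eps$. The operator $Z_j$ is bounded and of finite rank, and its norm does not depend on $n_j$. It solves the homogeneous commutator equation $A_jZ_j-Z_jS=0$, where $S$ is the shift on $H^2$. More generally,
\begin{equation}\label{eq:int}
Z_j(gf)=g(A_j)Z_jf\qquad(g\in H^\infty,\ f\in H^2).
\end{equation}
In particular,
\begin{equation}\label{eq:test}
Z_jf_j=x_j,\qquad\|Z_j(F_jf_j)\|=\|P_j(N_j)x_j\|\ge j .
\end{equation}

We choose $n_1,n_2,\dots$ successively so that
\begin{gather}
\|Z_j(\theta f)\|\le2^{-j}\|f\|_2\qquad(f\in H^2),\label{eq:near}\\
\|Z_j1\|\le2^{-j},\qquad\|Z_jf_i\|\le2^{-j},\qquad\|Z_if_j\|\le2^{-i}\qquad(i<j).\label{eq:off}
\end{gather}
This is possible. As $n_j\to\infty$ we have $\theta(A_j)=(\theta\circ\ph_{b_j})(N_j)\to0$, which gives (\ref{eq:near}) by (\ref{eq:int}). Each vector in (\ref{eq:off}) is the image, under a fixed finite rank operator, of $U_{b_j}$ applied to a fixed vector. So these vectors tend to $0$ as well.

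Written for $f=\sum c_nz^n$, the inequality (\ref{eq:near}) reads
$$\Big\|\sum_nc_nA_j^nZ_j\theta\Big\|\le2^{-j}\Big(\sum_n|c_n|^2\Big)^{1/2}.$$
It plays the part of the quadratic nearness condition of \cite{b1}.

\step{The new norm}
Let $\DD$ be the space of those $f\in H^2$ for which
$$
\|f\|_*^2=\|f\|_2^2+\sum_j\|Z_jf\|^2<\infty .
$$
The map $f\mapsto(f,Z_1f,Z_2f,\dots)$ identifies $\DD$ with a closed subspace of $H^2\oplus\bigoplus_j\HH_j$. By (\ref{eq:int}) this subspace is invariant under the a.c.\ operator $W=S\oplus\bigoplus_jA_j$, and $g(W)$ acts on it as multiplication by $g$. Note that $M(W)\le1+\eps$.

By (\ref{eq:off}) we have $1\in\DD$. Let $\DD_0$ be the closure of the polynomials in $\DD$. It contains $H^\infty$, because $g=g(W)1$ is a weak limit of polynomials. By (\ref{eq:near}),
$$\|f\|_2\le\|\theta f\|_*\le2\|f\|_2\qquad(f\in H^2).$$
Hence $\theta H^2$ is a closed invariant subspace of $\DD_0$. Give $\DD_0/\theta H^2$ its Hilbertian quotient norm
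$$
|[f]|=\inf\{\|f-\theta g\|_* : g\in H^2\},
$$
and let $T$ be the operator induced on it by multiplication by $z$. Then $T$ is a.c., $M(T)\le1+\eps$, and $[1]$ is cyclic. Moreover $g(T)[f]=[gf]$, so $g(T)=0$ exactly when $g\in\theta H^\infty$.

\step{The operator $T$ is not similar to a contraction}
By (\ref{eq:test}) and (\ref{eq:off}),
$$|[f_j]|^2\le\|f_j\|_*^2\le2+\sum_{i\ne j}4^{-i}\le4 .$$
Let $f$ be a column over $\DD_0$ and $g$ a column over $H^2$ of the same length. From (\ref{eq:near}) and $\|g\|_2=\|\theta g\|_2\le\|f-\theta g\|_2+\|f\|_2$ we get
$$
\|Z_jf\|\le\|Z_j(f-\theta g)\|+\|g\|_2\le2\|f-\theta g\|_*+\|f\|_2 .
$$
Thus $\|Z_jf\|\le2|[f]|+\|f\|_2$. For $f=F_jf_j$ this gives $j\le2|[F_jf_j]|+1$. Therefore
$$\|F_j(T)\|\ge\frac{j-1}{4},\qquad\|F_j\|_\infty\le1 ,$$
and $\Sim(T)=\infty$ by (\ref{eq:vn}).
\end{proof}

The functions $\ph_c\circ\theta$, $c\in\D$, are the \emph{Frostman shifts} of $\theta$. The next result identifies the inner functions for which an analogue of Rota's theorem \cite{rota} holds.

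\begin{thm}[spectral radius less than one]\label{thm:R}
For a nonconstant inner function $\theta$ the following are equivalent.
\begin{itemize}
\item[(a)] All Frostman shifts of $\theta$ are Carleson--Newman products.
\item[(b)] Every a.c.\ polynomially bounded operator $T$ such that $\theta(T)$ has spectral radius $r(\theta(T))<1$ is similar to a contraction.
\end{itemize}
\end{thm}
\begin{proof}
If $(\ph_c\circ\theta)(T)=0$, then $\theta(T)=cI$. So (b)$\Rightarrow$(a) follows from Theorem \ref{thm:G}.

For the converse we use Leiterer's theorem \cite[Section 3.2]{ln}. It states that if $\Psi(c)$ is a holomorphic family of surjective operators between two Banach spaces, defined on an open subset of $\C$, then the equation $\Psi(c)v(c)=y$ has a holomorphic solution $v$ for every $y$.

Let $T$ be as in (b). The function $c-\theta$ is the product of $\ph_c\circ\theta$ and an invertible element of $H^\infty$. By (a) and Lemma \ref{lem:mod}, the operators
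$$\Psi(c):\GG\oplus\EE\to\EE,\qquad(G,H)\mapsto G+(c-\theta)H,$$
are therefore onto for all $c\in\D$. So each $F\in\EE$ can be written as $F=G^c+(c-\theta)H^c$, with $G^c\in\GG$ and $H^c\in\EE$ holomorphic in $c$.

Evaluate the $n$th component at $T$, multiply by the resolvent of $\theta(T)$, and integrate over $|c|=\rho$, where $r(\theta(T))<\rho<1$. The holomorphic term $H_n^c(T)$ has integral zero, and we are left with
$$
F_n(T)=\frac1{2\pi i}\int_{|c|=\rho}\big(I\otimes(c-\theta(T))^{-1}\big)G^c_n(T)\,dc .
$$
The right side is bounded in $n$. Hence $\GG=\EE$.
\end{proof}

\section{Transfer of similarity without spectral separation}
In this section $\theta$ need not be inner. For a holomorphic map $\theta:\D\to\D$ and $a\in\D$ put
$$\theta_a=\ph_{\theta(a)}\circ\theta\circ\ph_a ,$$
so that $\theta_a(0)=0$.

\begin{dfn}
The map $\theta$ has \emph{bounded compression} if no sequence $\theta_{a_n}$ converges to $0$.
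\end{dfn}

The term is due to Ivrii and Nicolau \cite{in2}. Conditions such as (b) and (c) below occur in their work \cite{in1} on maps which almost preserve hyperbolic area, and we claim no novelty for the equivalence of these two. The new point is their equivalence with (a).

\begin{thm}[transfer of similarity]\label{thm:D}
For a nonconstant holomorphic map $\theta:\D\to\D$ the following are equivalent.
\begin{itemize}
\item[(a)] An a.c.\ polynomially bounded operator $T$ is similar to a contraction whenever $\theta(T)$ is.
\item[(b)] $\theta$ has bounded compression, and the zero sequence of $\theta'$, counted with multiplicity, has finite Carleson constant.
\item[(c)] There is a holomorphic function $G$ on $\D$ satisfying {\rm(\ref{eq:comp})}.
\end{itemize}
If they hold, there is a constant $C_\theta$ such that
\begin{equation}\label{eq:est}
\Sim(T)\le C_\theta\,M(T)^2\,\Sim(\theta(T))
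\end{equation}
for all such $T$. If they fail, then for each $\eps>0$ there is an a.c.\ operator $T$, not similar to a contraction, with $M(T)\le1+\eps$ and $\|\theta(T)\|\le1$.
\end{thm}
\begin{proof}
We prove three implications. The first also yields the last assertion, and the third yields (\ref{eq:est}).

\step{(a) implies (b)}
Suppose first that $\theta_{a_n}\to0$. Take the matrices $N_j$ of Corollary \ref{cor:N}. For each $j$ there is $a\in\D$ with $\|\theta_a(N_j)\|\le1$. Put $T_j=\ph_a(N_j)$. Then $M(T_j)\le1+\eps$, and $\Sim(T_j)\ge j$ by (\ref{eq:vn}) applied to $P_j\circ\ph_a$. By von Neumann's inequality,
$$\theta(T_j)=\ph_{\theta(a)}(\theta_a(N_j))$$
is a contraction. So $T=\bigoplus_jT_j$ contradicts (a).

Suppose next that $\theta$ has bounded compression, but that the zeros of $\theta'$ have infinite Carleson constant. The family $\{\theta_a'\}$ is locally bounded, and no sequence in it converges to $0$. By Montel's and Hurwitz's theorems, the number of zeros of $\theta_a'$ in $|z|<1/2$ is at most some $m$ independent of $a$. Equivalently, $\theta'$ has at most $m$ zeros in each pseudohyperbolic disc of radius $1/2$.

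Let $\Lambda_0$ be a maximal separated set of zeros of $\theta'$. Every zero $c$ satisfies $|\ph_\ld(c)|<1/2$ for some $\ld\in\Lambda_0$. By (\ref{eq:mob}) and the M\"obius invariance of the pseudohyperbolic distance,
$$1-|\ph_a(c)|^2\le3(1-|\ph_a(\ld)|^2)\qquad(a\in\D).$$
So the Carleson constant of the zeros is at most $3m\,\kappa(\Lambda_0)$, and $\kappa(\Lambda_0)=\infty$. Choose finite sets $\Lambda_j\subset\Lambda_0$ with $\kappa(\Lambda_j)\to\infty$. By Theorem \ref{thm:car}, the operator $T=\bigoplus_jR_{\Lambda_j}$ has $M(T)\le1+\eps$, $\|\theta(T)\|\le1$ and $\Sim(T)=\infty$. This again contradicts (a).

\step{(b) implies (c)}
Let $B$ be the Blaschke product with the zeros of $\theta'$, taking $B=1$ if there are none. Put $G=\theta'/B$. For $a\in\D$ the function $G_a=\theta_a'/(B\circ\ph_a)$ is holomorphic and has no zeros. The chain rule gives
$$
|G_a(0)|=|G(a)|\,\frac{1-|a|^2}{1-|\theta(a)|^2}.
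$$
Let $(a_n)$ be any sequence in $\D$. Along a subsequence, $\theta_{a_n}'$ and $B\circ\ph_{a_n}$ converge. Neither limit is identically zero, by bounded compression and Lemma \ref{lem:cn}. Choose a circle $|z|=r<1$ on which neither limit vanishes. On this circle $|G_{a_n}|$ is bounded above and away from zero along the subsequence. The maximum principle for $G_{a_n}$ and $1/G_{a_n}$ gives the same bounds at $0$. So $|G_{a_n}(0)|$ can tend neither to $0$ nor to $\infty$, which proves (\ref{eq:comp}).

\step{(c) implies (a)}
The Schwarz lemma gives
$$\frac{1-|\theta(z)|^2}{1-|z|^2}\ge\frac{1-|\theta(0)|}{1+|\theta(0)|}.$$
Hence $|G|$ is bounded away from zero, and $g=G^{-1/2}$ belongs to $H^\infty$. Let $(e_j)_{j\ge1}$ be an orthonormal basis, possibly finite, of the de Branges--Rovnyak space of $\theta$. Thus
$$
\frac{1-\theta(z)\overline{\theta(w)}}{1-z\bar w}=\sum_je_j(z)\overline{e_j(w)} .
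$$
Put $u_j=ge_j$. After multiplying $G$ by a constant, (\ref{eq:comp}) becomes
$$0<\delta\le\sum_j|u_j|^2\le1\quad\text{in }\D.$$
Under this condition, the corona theorem for countably many functions \cite{rosenblum,tolokonnikov} provides $v_j\in H^\infty$ and a constant $C$ with
$$\sum_ju_jv_j=1,\qquad\sum_j|v_j|^2\le C^2.$$

Let $T$ be a.c.\ with $M=M(T)$, and suppose that $\|L\theta(T)L^{-1}\|\le1$. Define a Hilbertian seminorm by
$$
|x|^2=\sum_j\|Lu_j(T)x\|^2 .
$$
Lemma \ref{lem:sq} gives $|x|\le KM\|L\|\,\|x\|$. The partial sums of $\sum u_jv_j$ are uniformly bounded, so the same lemma also gives
$$
\|x\|^2=\sum_j\langle u_j(T)x,v_j(T)^*x\rangle\le\|L^{-1}\|\,|x|\cdot KMC\|x\| .
$$
Thus $|\cdot|$ is an equivalent norm. Once we know that $T$ is a contraction for it, (\ref{eq:est}) follows with $C_\theta=K^2C$.

Consider the bounded $\ell^2$-valued functions
$$p=(g\theta,u_1,u_2,\dots),\qquad q=(g,zu_1,zu_2,\dots).$$
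The kernel identity above says that $\langle p(z),p(w)\rangle=\langle q(z),q(w)\rangle$ for all $z,w\in\D$. Hence there is a contraction $W=[W_{ik}]$ on $\ell^2$ with $Wp(z)=q(z)$ for all $z$. Each series $q_i=\sum_kW_{ik}p_k$ converges boundedly and pointwise, so it can be evaluated at $T$. This shows that $W\otimes I$ maps the square summable sequence $(Lp_k(T)x)_k$ to $(Lq_i(T)x)_i$. Therefore
\begin{align*}
\|Lg(T)x\|^2+|Tx|^2&\le\|L\theta(T)g(T)x\|^2+|x|^2\\
&\le\|Lg(T)x\|^2+|x|^2 ,
\end{align*}
and $|Tx|\le|x|$.
\end{proof}

\begin{rmk}
With $g=1$ and the Malmquist--Walsh basis of a Blaschke product, $|\cdot|$ is the norm used in \cite{b2}. There its finiteness and coercivity come from spectral separation. Here they come from the factor $g$, Bourgain's inequality and the corona theorem.
\end{rmk}

\section{Concluding remarks}
The three classes of functions found in Theorems \ref{thm:D}, \ref{thm:R} and \ref{thm:G} are nested, in this order. Only the first inclusion needs an argument. If $\theta$ has bounded compression, then no sequence $\theta\circ\ph_{a_n}$ converges to a constant $c\in\D$. A nontangential limit $c$ at a point $\zeta$ would give $\theta\circ\ph_{r\zeta}\to c$ as $r\to1$. So $\theta$ is inner, and its Frostman shifts are Carleson--Newman products by Lemma \ref{lem:cn}.

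The second inclusion is proper: $\ph_{1/2}\circ\exp\frac{z+1}{z-1}$ is a well-known interpolating Blaschke product, and one of its Frostman shifts is singular. The next two examples show that the smallest class contains infinite products and that the first inclusion is proper too.

\begin{egz}
The Blaschke product $\theta$ with zeros $\ld_n=1-2^{-n}$, $n\ge1$, satisfies the conditions of Theorem \ref{thm:D}.
\end{egz}
\begin{proof}
Put $s(z)=\sum_n(1-|\ph_z(\ld_n)|^2)$. Since $|1-\ld_nz|\asymp2^{-n}+|1-z|$, we have
$$
\frac{s(z)}{1-|z|^2}\asymp\sum_{n\ge1}\frac{2^{-n}}{(2^{-n}+|1-z|)^2}\asymp\frac1{|1-z|}.
$$
In particular $s$ is bounded. From $1-e^{-s}\le1-|\theta|^2\le s$ we get $1-|\theta|^2\asymp s$. So (\ref{eq:comp}) holds with $G(z)=1/(1-z)$.
\end{proof}

\begin{egz}
Take a nonconstant holomorphic map, with at least one critical point, between compact Riemann surfaces of genus at least two. Its lift $\theta:\D\to\D$ satisfies the conditions of Theorem \ref{thm:R} but not those of Theorem \ref{thm:D}.
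\end{egz}
\begin{proof}
Let $\gamma$ be a deck transformation of the first surface. Then $\theta_{\gamma(a)}$ is obtained from $\theta_a$ by composing with rotations on both sides. The positive continuous function $a\mapsto\max_{|z|=1/2}|\theta_a(z)|$ is therefore invariant under a cocompact group, and so it has a positive minimum. Thus $\theta$ has bounded compression. The zeros of $\theta'$ contain an orbit of this group. By the covering argument of Corollary \ref{cor:N}, they violate the Blaschke condition.
\end{proof}

Finally, Theorem \ref{thm:D} gives a solvability criterion for the commutator equation of \cite{b1}. Let $\theta$ satisfy (\ref{eq:comp}), let $A$ be an a.c.\ contraction and let $V$ be a unilateral shift. Suppose that $R=R(X;A,V)$ is a.c.\ polynomially bounded, and write $\theta(R)=R(Y;\theta(A),\theta(V))$. Then the equation
$$X=AZ-ZV$$
has a bounded solution if and only if the equation
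$$Y=\theta(A)Z-Z\theta(V)$$
has one. Indeed, a solution of the first equation conjugates $R$ to $A\oplus V$, and hence solves the second. A solution of the second makes $\theta(R)$ similar to a contraction, so $R$ is similar to a contraction as well. Since $V$ is an isometry, the Foias--Williams theorem \cite{ccfw} then provides a solution of the first.

\begin{thebibliography}{99}
\bibitem{b1} C. Badea, \emph{Perturbations of operators similar to contractions and the commutator equation}, Studia Math. 150 (2002), 273--293; arXiv:math/0501154.
\bibitem{b2} C. Badea, \emph{Transfer of similarity to Hilbert space contractions through inner functions: a proof of Douglas's conjecture}, arXiv:2611.01703.
\bibitem{bourgain} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.
\bibitem{ccfw} J.F. Carlson, D.N. Clark, C. Foias and J.P. Williams, \emph{Projective Hilbert $A(\D)$-modules}, New York J. Math. 1 (1994), 26--38.
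\bibitem{dp} K.R. Davidson and V.I. Paulsen, \emph{Polynomially bounded operators}, J. Reine Angew. Math. 487 (1997), 153--170.
\bibitem{g1} M.F. Gamal', \emph{A sufficient condition for the similarity of a polynomially bounded operator to a contraction}, arXiv:1803.10174.
\bibitem{g2} M.F. Gamal', \emph{Examples of cyclic polynomially bounded operators that are not similar to contractions}, arXiv:2412.14130.
\bibitem{g3} M.F. Gamal', \emph{Examples of cyclic polynomially bounded operators that are not similar to contractions, II}, arXiv:1803.03626.
\bibitem{garnett} J.B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.
\bibitem{gm} P. Gorkin and R. Mortini, \emph{Two new characterizations of Carleson--Newman Blaschke products}, Israel J. Math. 177 (2010), 267--284.
\bibitem{holbrook} J.A.R. Holbrook, \emph{Operators similar to contractions}, Acta Sci. Math. (Szeged) 34 (1973), 163--168.
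\bibitem{in1} O. Ivrii and A. Nicolau, \emph{Analytic mappings of the unit disk which almost preserve hyperbolic area}, Proc. London Math. Soc. 129 (2024).
\bibitem{in2} O. Ivrii and A. Nicolau, \emph{Analytic mappings of the unit disk with bounded compression}, preprint, 2025.
\bibitem{jones} P.W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.
\bibitem{ln} K.B. Laursen and M.M. Neumann, \emph{An introduction to local spectral theory}, Oxford University Press, 2000.
\bibitem{mascioni} V. Mascioni, \emph{Ideals of the disc algebra, operators related to Hilbert space contractions, and complete boundedness}, Houston J. Math. 20 (1994), 299--311.
\bibitem{ms} G. McDonald and C. Sundberg, \emph{Toeplitz operators on the disc}, Indiana Univ. Math. J. 28 (1979), 595--611.
\bibitem{paulsen} V.I. Paulsen, \emph{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. 55 (1984), 1--17.
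\bibitem{pisier} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.
\bibitem{rosenblum} M. Rosenblum, \emph{A corona theorem for countably many functions}, Integral Equations Operator Theory 3 (1980), 125--137.
\bibitem{rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. 13 (1960), 469--472.
\bibitem{stessin} M.I. Stessin, \emph{Wold decomposition of the Hardy space and Blaschke products similar to a contraction}, Colloq. Math. 81 (1999), 271--284.
\bibitem{tolokonnikov} V.A. Tolokonnikov, \emph{Estimates in the Carleson corona theorem, ideals of the algebra $H^\infty$, a problem of Sz.-Nagy}, Zap. Nauchn. Sem. LOMI 113 (1981), 178--198.
\end{thebibliography}

\end{document}
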